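\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
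\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rhob}{\overline\rho}
\newcommand{\Gb}{\overline G}
\newcommand{\Fl}{\overline{\BF}_\ell}
\newcommand{\ut}{\underline t}
\newcommand{\us}{\underline s}

\begin{document}

\title{\textbf{\textsc{Weil--Deligne schemes and the Artin--Hochster problem at roots of unity}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the scheme of pairs of $n\times n$ matrices $(\Phi,N)$ with $\Phi$ invertible and $\Phi N\Phi^{-1}=qN$. It is a reduced complete intersection for generic $q$. For $q=1$ it is reduced and Cohen--Macaulay in characteristic zero, by the work of Sempliner--Yang on the Artin--Hochster conjecture. We treat the remaining values of $q$, for which the scheme is not equidimensional. If $q$ has order $m\geq2$ and the characteristic is zero or larger than $m$, we prove that the scheme is reduced and sequentially Cohen--Macaulay. We deduce the same properties for the representation schemes of the Klein bottle group, in every rank and every characteristic other than $2$. The proof compares a local multiplicity with a count of cusp forms over a function field.
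\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $k$ be a field, $q\in k^\times$ and $n\geq1$. We are concerned with the scheme structure of
\[
\cW_{n,q}:=\{(\Phi,N)\in\GL_n\times\Mat_n:\ \Phi N\Phi^{-1}=qN\},
\]
defined by the $n^2$ displayed equations. We call it the \emph{Weil--Deligne scheme}. No nilpotence condition is imposed on $N$. The basic questions are whether these equations generate a radical ideal, and how close the scheme is to being Cohen--Macaulay.

If $q^i\neq1$ for $1\leq i\leq n$, then $N$ is automatically nilpotent and $\cW_{n,q}$ is a reduced complete intersection. This is the situation of Hartl--Hellmann \cite{HH}; see Helm \cite{Helm} and Dat--Helm--Kurinczuk--Moss \cite{DHKM} for the related schemes of Langlands parameters. If $q=1$, then $\cW_{n,q}$ is open in the commuting scheme, and the two questions form the Artin--Hochster conjecture. Sempliner--Yang \cite{SY} recently proved that conjecture in characteristic zero and in characteristic larger than $n$.

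There remain the roots of unity $q$ of order $m$ with $2\leq m\leq n$. The irreducible components of the underlying variety were described by Chen--Wang \cite{CW} for $q=-1$, and by Chen--Lu \cite{CL} in general. Their dimensions range from $n^2$ to $n^2+\lfloor n/m\rfloor$. So the usual route to reducedness, through the Cohen--Macaulay property, is not available. For example, near $(\mathrm{diag}(1,-1),0)$ the scheme $\cW_{2,-1}$ is smoothly equivalent to $\Spec k[a,b,u]/(ua,ub)$, the union of a plane and a line. As far as we know, the reducedness of $\cW_{n,q}$ for these $q$ has been open even over $\mathbb C$.

We first recall the substitute for the Cohen--Macaulay property in this setting. For a scheme $Y$ of finite type over $k$, let $\cI_d\subseteq\cO_Y$ be the largest ideal whose support has dimension at most $d$. Then $Y$ is \emph{sequentially Cohen--Macaulay} if every $\cI_d/\cI_{d-1}$ is a Cohen--Macaulay sheaf.

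\begin{hypothesis}\label{hyp}
The element $q$ has finite order $m\geq2$, and the characteristic of $k$ is zero or larger than $m$.
\end{hypothesis}

In characteristic $\ell$ this holds for every $q\in\BF_\ell^\times\setminus\{1\}$, whatever the size of $n$.

\begin{thm}[See Section \ref{sec:change}]\label{main}
Assume Hypothesis \ref{hyp}. Then $\cW_{n,q}$ is geometrically reduced and sequentially Cohen--Macaulay for every $n$.
\end{thm}

Together with the two cases known before, this answers both questions for all $q$ in characteristic zero.

\begin{cor}\label{allq}
If the characteristic of $k$ is zero or larger than $n$, then $\cW_{n,q}$ is geometrically reduced and sequentially Cohen--Macaulay for every $q\in k^\times$.
\end{cor}

The theorem also applies to some other schemes of matrices.

\begin{thm}[See Sections \ref{sec:change} and \ref{sec:klein}]\label{apps}
The following schemes are geometrically reduced and sequentially Cohen--Macaulay.
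\begin{itemize}
\item[(1)] The scheme of pairs formed by a representation of the oriented cycle with $m\geq2$ vertices and an endomorphism of it, for any dimension vector, in characteristic zero or larger than $m$.
\item[(2)] The representation scheme $\Hom(\langle a,b\mid aba^{-1}=b^{-1}\rangle,\GL_n)$ of the Klein bottle group, in characteristic different from $2$.
\item[(3)] Under Hypothesis \ref{hyp}, the open subscheme of $\{(X,Y)\in\Mat_n^2:XY=qYX\}$ where $\ker X\cap\ker Y=0$.
\end{itemize}
\end{thm}

\begin{rmk}
We do not decide whether the scheme $XY=qYX$ is reduced at the points excluded in (3). Nor do we treat $\cW_{n,q}$ when $0<\operatorname{char}k<m\leq n$.
\end{rmk}

We now explain the proofs. Let $B=k[c_1,\dots,c_n]$ act through the coefficients of the characteristic polynomial of $N$, and put $\fb=(c_1,\dots,c_n)$. Although $\cW_{n,q}$ need not be Cohen--Macaulay, all the thickenings of its nilpotent locus that come from $B$ are.

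\begin{pro}[See Section \ref{sec:approx}]\label{key}
Let $k=\Fl$ and $q\in\BF_\ell^\times\setminus\{1\}$. Let $A$ be the local ring of $\cW_{n,q}$ at a closed point $(\Phi,0)$. If $L$ is a finitely generated $B$-module killed by a power of $\fb$, then $A\otimes_BL$ is zero or Cohen--Macaulay of dimension $n^2$.
\end{pro}

It follows that $A$ embeds into the product of its localizations at the generic points of the nilpotent locus. These local rings are regular, so $A$ is reduced. Letting $L$ vary gives the statement on the dimension filtration. Cyclic quivers then allow us to change $q$ and the characteristic.

To prove Proposition \ref{key}, we approximate $\cW_{n,q}$ by the scheme $\Phi\sigma\Phi^{-1}=\sigma^p$ of tame Langlands parameters, where the prime $p$ is $\ell$-adically close to the Teichm\"uller lift of $q$. For $q=1$ this approximation is due to Sempliner--Yang. They obtain Cohen--Macaulay sheaves from Zhu's categorical local Langlands functor; we use a global argument instead.

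We realize the given point in a Galois representation of a function field. Its deformation ring $R$ is cut out of a power series ring over the local lifting ring by a regular sequence. The Cohen--Macaulay property then amounts to an equality between the length of $R\otimes_BL$ and a multiplicity. We prove it by finding the $B$-module structure of $R$ exactly (Proposition \ref{structure}). Multiplicity one modulo $\ell$ identifies $R$ with the Gelfand--Graev part of a projective $\GL_n(\BF_p)$-module of cusp forms, and intersection theory computes the character of that module.

Several ingredients have a history. Comparing Galois and automorphic multiplicities is the method of Breuil--M\'ezard and Kisin \cite{KisinFM}. The local models of Section \ref{sec:local}, and their relation to Gelfand--Graev representations, are due to Shotton \cite{Shotton} in the case of Langlands parameters. The passage from genericity modulo $\ell$ to freeness over a Hecke algebra appears in Clozel--Harris--Taylor \cite{CHT}, and our proof of multiplicity one follows Piatetski-Shapiro \cite{PS}. The deep inputs are the theorems of L.~Lafforgue \cite{Laf} and of de Jong and Gaitsgory \cite{dJ,Gai}.

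\section{Preliminaries}

\subsection{General notation}

Put $G=\GL_n$. Let $\bU$ be the upper triangular unipotent subgroup and $\bM$ the mirabolic subgroup. Let $\fc_n$ be the affine space of monic polynomials $t^n+c_1t^{n-1}+\dots+c_n$. Its coordinate ring over the base ring in use is denoted by $B$, and $\fb=(c_1,\dots,c_n)$.

Two pointed schemes are \emph{smoothly equivalent} if a third one maps smoothly to both. Let $Y$ be of finite type over an algebraically closed field. We call $Y$ \emph{good} if it is reduced and sequentially Cohen--Macaulay, and \emph{good at $y$} if some neighbourhood of $y$ is good. It suffices to prove our theorems over algebraically closed fields, since the filtration $(\cI_d)$ commutes with field extensions.

\begin{lem}\label{permanence}
Being good at a point is invariant under smooth equivalence, and a product of good schemes is good. If $Y$ is of finite type over $\BZ$ and $Y_{\Fl}$ is good for all large $\ell$, then $Y_k$ is good for every algebraically closed $k$ of characteristic zero.
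\end{lem}

\begin{proof}
The filtration $(\cI_d)$ is the only finite filtration of $\cO_Y$ whose $d$-th graded piece is zero or pure of dimension $d$ for each $d$. It therefore commutes with smooth pullback, up to a shift of the index. This gives the first assertion. For a product of good schemes, the tensor product filtration has graded pieces $\bigoplus_{i+j=d}\mathrm{gr}_i\boxtimes\mathrm{gr}_j$, which are Cohen--Macaulay of pure dimension $d$. For the last assertion, extend the filtration of $Y_\BQ$ over some $\BZ[1/D]$, with flat graded pieces. Purity, the Cohen--Macaulay property and geometric reducedness of the fibres are constructible conditions on the base \cite[\S9]{EGA}.
\end{proof}

We use the following facts on multiplicities \cite[\S4.7]{BH}. Let $M$ be a finitely generated module over a noetherian local ring. Let $\ut=(t_1,\dots,t_d)$ lie in the maximal ideal, with $M/\ut M$ of finite length. The Euler characteristic $e(\ut;M)$ of the Koszul complex is additive in $M$, and vanishes if $\dim M<d$. Moreover,
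\begin{equation}\label{serre}
\len(M/\ut M)=e(\ut;M)\ \Longrightarrow\ M\text{ is zero or Cohen--Macaulay of dimension }d.
\end{equation}

\subsection{Some preliminaries on Gelfand--Graev representations}\label{sec:GG}

Let $p\neq\ell$ be primes. Let $E/\BQ_\ell$ be a sufficiently large finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\BF$. Fix a nontrivial character $\psi:\BF_p\to\cO^\times$. It defines a generic character of $\bU(\BF_p)$, hence an idempotent $e_\psi$ in the group algebra of $\Gb_n:=\GL_n(\BF_p)$. The Gelfand--Graev module $\Gamma_n:=\cO[\Gb_n]e_\psi$ is projective, and $\Hom(\Gamma_n,M)=e_\psi M$.

Let $s$ be a multiset of $n$ elements of $\overline E^\times$ with $s^p=s$. Green's classification attaches to $s$ an irreducible generic representation $\gamma(s)$, and $\Gamma_n\otimes E=\bigoplus_s\gamma(s)$. Write $\circ$ for Harish-Chandra induction. Then $\gamma(s\cup s')$ is the unique generic constituent of $\gamma(s)\circ\gamma(s')$, and the two are equal if $s$ and $s'$ are disjoint.

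Let $C_n$ be the fixed scheme of the $p$-th power map on $\GL_n/\!\!/\GL_n$ over $\cO$. Its $E$-points are the multisets $s$.

\begin{thm}[Helm, Helm--Moss \cite{Helm,HM}; see also \cite{LS}]\label{GG}
There is an isomorphism from the coordinate ring of $C_n$ onto $\End_{\cO[\Gb_n]}(\Gamma_n)$, under which a function $b$ acts on $\gamma(s)$ by $b(s)$. In particular $C_n$ is reduced, and is finite flat over $\cO$.
\end{thm}

We embed $C_n$ in $\fc_n$ by sending the class of $\sigma$ to the characteristic polynomial of $\sigma-1$. For a partition $\mu=(\mu_1,\dots,\mu_r)$ of $n$, multiplication of polynomials maps $\prod C_{\mu_i}$ to $\fc_n$. Let $B_\mu^\circ$ be the local ring of $\prod C_{\mu_i}$ at the origin of the special fibre. It is a $B$-algebra, and is a direct factor of the endomorphism ring of $\Gamma_\mu:=\boxtimes_i\Gamma_{\mu_i}$. Let $\Gamma_\mu^\circ$ be the corresponding summand of $\Gamma_\mu$, and let $P_\mu$ be its Harish-Chandra induction to $\Gb_n$.

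\begin{lem}\label{Pmu}
The module $P_\mu$ is projective, $e_\psi P_\mu\cong B_\mu^\circ$ as $B$-modules, and
\[
P_\mu\otimes E\cong\bigoplus_{s\in(\Spec B_\mu^\circ)(E)}\gamma(s_1)\circ\dots\circ\gamma(s_r).
\]
\end{lem}

\begin{proof}
Only the second assertion needs an argument. By Rodier's theorem, the Harish-Chandra restriction of $\Gamma_n$ has the same character as $\Gamma_\mu$. Both are projective, so they are isomorphic \cite[\S16.1]{Serre}. Thus $e_\psi P_\mu\cong\Hom(\Gamma_\mu,\Gamma_\mu^\circ)\cong B_\mu^\circ$. The action of $B$ is the stated one, because this holds after inverting $\ell$.
\end{proof}

Let $\kappa$ be the conjugacy class of a matrix $\sigma\in G(\overline E)$ which is conjugate to $\sigma^p$. Write $\sigma=\bigoplus\sigma_i$, with each $\sigma_i$ regular (that is, having a cyclic vector) and conjugate to $\sigma_i^p$. Let $s_i$ be the multiset of eigenvalues of $\sigma_i$, and put
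\[
\tau(\kappa):=\gamma(s_1)\circ\dots\circ\gamma(s_r).
\]
This depends only on $\kappa$, as one sees by splitting each $\sigma_i$ according to the $p$-power orbits of its eigenvalues.

Let $F_v=\BF_p((\varpi_v))$, with ring of integers $\cO_v$. Let $K_v(1)$ be the kernel of $G(\cO_v)\to\Gb_n$, and let $I_v^+$ be the preimage of $\bU(\BF_p)$. We choose a generator of tame inertia compatibly with Green's parametrization, and use the following standard fact (see \cite{SZ,Shotton}).

\begin{pro}\label{types}
Let $\pi_v$ be an irreducible generic representation of $G(F_v)$ over $\overline E$. Suppose that its $\ell$-adic Langlands parameter is tame and sends the generator of tame inertia into the class $\kappa$. Then $\pi_v^{K_v(1)}\cong\tau(\kappa)$.
\end{pro}

Indeed, $\pi_v$ is induced from essentially square-integrable representations of depth zero. The invariants of each of these form a single $\gamma(s_i)$, and taking $K_v(1)$-invariants commutes with parabolic induction.

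\subsection{A lemma on Whittaker coinvariants}

Extend $\psi$ from $\cO_v/\varpi_v$ to a character of $F_v$. We use the same letter for the resulting characters of $\bU(F_v)$ and of $I_v^+$.

\begin{lem}\label{inject}
Let $\Pi$ be a smooth $\BF[G(F_v)]$-module. The space of $(I_v^+,\psi)$-equivariant vectors of $\Pi$ injects into the space $\Pi_{\bU(F_v),\psi}$ of twisted coinvariants.
\end{lem}

\begin{proof}
Let $e$ and $e_1$ be the idempotents attached to $(I_v^+,\psi)$ and to $K_v(1)$. We claim that $eue_1=0$ for $u\in\bU(F_v)\setminus\bU(\cO_v)$. Write $u\in I_v^+\varpi_v^\lambda G(\cO_v)$ with $\lambda\in\BZ^n$.

If $\lambda_1\geq\dots\geq\lambda_n$, this double coset equals $\bU(\cO_v)\varpi_v^\lambda G(\cO_v)$. Uniqueness in the Iwasawa decomposition then gives $\lambda=0$, which is excluded. So $\lambda_j<\lambda_{j+1}$ for some $j$. The integral points of the $j$-th simple root group are then conjugated into $K_v(1)$ by $\varpi_v^{-\lambda}$, and $\psi$ is nontrivial on them. Hence $e\varpi_v^\lambda e_1=0$, which proves the claim.

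Let $x=ex$ have zero image in the coinvariants. Then $x$ is killed by the idempotent $e'$ of $(U',\psi)$, for some compact open subgroup $U'\supseteq\bU(\cO_v)$ of $\bU(F_v)$. By the claim, $0=ee'x=[U':\bU(\cO_v)]^{-1}x$.
\end{proof}

\section{Local models}\label{sec:local}

Let $\Lambda$ be a field or the ring $\cO$, with residue field $k$. Let $f\in\Lambda[x]$ satisfy $f(0)=0$ and $f'(0)\in\Lambda^\times$, and let $q\in k$ be the image of $f'(0)$. Put
\[
Y_{n,f}:=\{(\Phi,X)\in G\times\Mat_n:\ \Phi X\Phi^{-1}=f(X)\}.
\]
The map $X\mapsto f(X)$ induces an endomorphism of $\fc_n$. Let $C_{n,f}$ be its fixed scheme. The characteristic polynomial of $X$ defines a map $Y_{n,f}\to C_{n,f}$.

We need two cases. For $f=qx$ we get $\cW_{n,q}$. For $f=(1+x)^p-1$, on the locus where $\sigma=1+X$ is invertible, we get the scheme of tame parameters and its map to $C_n$.

\begin{lem}\label{sum}
Let $n=\sum\mu_i$, and let $(\Phi_i,X_i)\in Y_{\mu_i,f}(\overline k)$ with $X_i$ nilpotent. Suppose that for $i\neq j$ no ratio of an eigenvalue of $\Phi_i$ and an eigenvalue of $\Phi_j$ lies in $q^\BZ$. Then the map
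\[
G\times\textstyle\prod_iY_{\mu_i,f}\longrightarrow Y_{n,f}
\]
given by direct sum and conjugation is smooth at $(1,(\Phi_i,X_i)_i)$.
\end{lem}

\begin{proof}
Let $(\Phi,X)$ be a lift of the direct sum to an Artin local ring $D$. By Hensel's lemma, the factorization of the characteristic polynomial of $\Phi$ gives a canonical $\Phi$-stable decomposition $D^n=\bigoplus V_i$. The matrix $X$ is nilpotent, and $\Ad\Phi$ acts on $X^aD[X]/X^{a+1}D[X]$ by $f'(0)^a$. So $X$ is killed by a product of operators $\Ad\Phi-f'(0)^a$. These operators are invertible on $\Hom(V_i,V_j)$ for $i\neq j$. Hence $X$ preserves every $V_i$. A lift of $(\Phi,X)$ to the source is thus the same as a choice of bases of the $V_i$ lifting the standard ones. Such bases lift along surjections of Artin rings.
\end{proof}

\begin{lem}\label{regular}
The map $Y_{n,f}\to C_{n,f}$ is smooth on the open subscheme $Y_{n,f}^{\rm reg}$ where $X$ is regular.
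\end{lem}

\begin{proof}
The map $\Mat_n^{\rm reg}\to\fc_n$ is smooth. So is the map
\[
G\times\Mat_n^{\rm reg}\to\Mat_n^{\rm reg}\times_{\fc_n}\Mat_n^{\rm reg},\qquad(\Phi,X)\mapsto(X,\Phi X\Phi^{-1}),
\]
which is a torsor under the smooth centralizer of $X$. The scheme $Y_{n,f}^{\rm reg}$ is the pullback of this torsor, along $X\mapsto(X,f(X))$, to an open subscheme of $\Mat_n^{\rm reg}\times_{\fc_n}C_{n,f}$.
\end{proof}

Over an algebraically closed field, consider the locus in $Y_{n,f}$ where $X$ lies in a fixed conjugacy class. It is empty or irreducible of dimension $n^2$, because its fibres over the class are torsors under connected centralizers. For a partition $\mu$ of $n$, let $Y_\mu\subseteq Y_{n,f}\otimes k$ be the locus where $X$ is nilpotent of Jordan type $\mu$. It is nonempty; let $\eta_\mu$ be its generic point. Put $C_{\mu,f}=\prod C_{\mu_i,f}$, and let $o$ be the origin of its closed fibre.

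\begin{pro}\label{model}
Let $Z_\mu\subseteq G\times\prod Y_{\mu_i,f}^{\rm reg}$ be the open subscheme on which the map to $Y_{n,f}$ is smooth. The two maps
\[
Y_{n,f}\longleftarrow Z_\mu\longrightarrow C_{\mu,f}
\]
are smooth morphisms over $\fc_n$. Some point of $Z_\mu$ is a generic point both of the fibre over $\eta_\mu$ and of the fibre over $o$.
\end{pro}

\begin{proof}
Smoothness follows from Lemma \ref{regular}. Choose points $(\Phi_i,X_i)$ over $\overline k$ with $X_i$ regular nilpotent, and rescale the $\Phi_i$ so that Lemma \ref{sum} applies. This shows that the fibre over $o$ is nonempty. As a set, this fibre is the preimage of $Y_\mu$. By flatness, any generic point of it lies over $\eta_\mu$ and is generic in the fibre there.
\end{proof}

At such a point, both maps of local rings are flat and carry the maximal ideal onto a generating set of the maximal ideal. So both preserve lengths of modules.

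\section{Global deformation rings and cusp forms}\label{sec:global}

In this section $p\neq\ell$ are primes such that
\begin{equation}\label{numerical}
\ell\nmid n(p^n-1).
\end{equation}
In particular $\ell$ is odd and $p\not\equiv1\pmod\ell$. Let $f=(1+x)^p-1$, and let $Y\subseteq Y_{n,f}$ be the open subscheme over $\cO$ where $\sigma=1+X$ is invertible. In each geometric fibre only finitely many conjugacy classes of $\sigma$ occur. Hence $Y$ is a flat complete intersection of relative dimension $n^2$, and the closures of the loci attached to these classes are the irreducible components of the fibres.

\begin{thm}\label{tame}
Let $z=(\overline\Phi,0)\in Y(\BF)$. Let $L$ be a finitely generated $B$-module killed by $\varpi$ and by a power of $\fb$. Then $\cO_{Y,z}\otimes_BL$ is zero or Cohen--Macaulay of dimension $n^2$.
\end{thm}

The statement is unaffected by enlarging $E$ or rescaling $\Phi$. We do the former freely, and we assume $\det\overline\Phi=1$.

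\subsection{Global setup}

We define two representations of the Galois group of $\BF_p((t))$ over $\BF$. The first one, $r_0$, is unramified and sends Frobenius to $\overline\Phi$. Its universal lifting ring is $\widehat\cO_{Y,z}$. For the second one, choose $\theta\in\BF^\times$ of order $p^n-1$. Let $r_1$ be the tame representation that sends the generator of tame inertia to $\mathrm{diag}(\theta,\theta^p,\dots,\theta^{p^{n-1}})$, and a Frobenius lift to the appropriate cyclic permutation matrix.

\begin{lem}\label{globalize}
There exist a global function field $F$ of characteristic $p$, a finite set of places $S=\{v\}\sqcup T$ with $T\neq\emptyset$, and a representation $\rhob:\mathrm{Gal}_F\to G(\BF)$ such that:
\begin{itemize}
\item[(a)] all places of $S$ have degree one, and $\rhob$ is unramified outside $T$;
\item[(b)] $\rhob$ restricts to $r_0$ at $v$, and to a conjugate of $r_1$ at every $w\in T$;
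\item[(c)] the image of the geometric Galois group is $G(\BF)$.
\end{itemize}
\end{lem}

\begin{proof}
Embed $H=G(\BF)$ in a symmetric group $\mathfrak S_M$. By Krasner's lemma and weak approximation, an \'etale algebra of given degree over a global field can be prescribed at finitely many places. Over $\BF_p(t)$, prescribe at $t=0,1$ the algebras of degree $M$ given by $r_0,r_1$. At further places, prescribe a Frobenius element in each conjugacy class of $\mathfrak S_M$, and an inertia group generated by a transposition.

The splitting field $F'$ has group $\mathfrak S_M$, since no proper subgroup meets every class. Its geometric group is normal and contains a transposition, so it is $\mathfrak S_M$ as well. The field $F_1=(F')^H$ has places $v_1,w_1$ with the same completions as $0,1$, at which $\mathrm{Gal}_{F_1}\to H$ restricts to $r_0,r_1$.

Now choose $F/F_1$ separable of degree $|H|$ with the following local behaviour. It is totally split at $v_1$ and $w_1$. At each other place ramified in $F'$, it is a product of copies of the completion of $F'$. It is totally ramified at one place unramified in $F'$. The last condition makes $F$ linearly disjoint from $F'\overline\BF_p$ over $F_1$. Take $v$ above $v_1$, and let $T$ be the set of places above $w_1$.
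\end{proof}

Let $\mathrm{Gal}_{F,S}$ be the Galois group of the maximal extension unramified outside $S$. Since $\ell\nmid p-1$, the determinant of any deformation of $\rhob$ is unramified at $v$. Let $R$ be the universal ring for deformations of $\rhob:\mathrm{Gal}_{F,S}\to G(\BF)$ whose determinant is trivial on $\mathrm{Frob}_v$. It is a $B$-algebra through the action of inertia at $v$.

\begin{pro}\label{presentation}
For some $g\geq0$ there is an isomorphism of $B$-algebras
\[
R\cong\cR/(\ut),\qquad \cR:=\widehat\cO_{Y,z}[[x_1,\dots,x_g]],
\]
where $(\varpi,\ut)$ is a system of parameters of $\cR$. The ring $R$ is a finite flat complete intersection over $\cO$, and $R[1/\ell]$ is \'etale over $E$.
\end{pro}

\begin{proof}
We use the theorem of de Jong \cite[Theorem 3.5]{dJ}, whose conjectural hypothesis was proved for odd $\ell$ by Gaitsgory \cite{Gai}. It says that if $\ell\nmid n$ and $\rhob$ is geometrically absolutely irreducible, then the deformation ring $R^\chi$ with fixed determinant $\chi$ is finite over $\cO$. Take for $\chi$ the Teichm\"uller lift of $\det\rhob$. Since $\ell\nmid n$, twisting gives $R\cong R^\chi\otimes\cO[\Delta]$, where $\Delta$ is the maximal pro-$\ell$ quotient of
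\[
F^\times\backslash\BA_F^\times/\varpi_v^\BZ\textstyle\prod_{u\notin S}\cO_u^\times.
\]
This group $\Delta$ is finite, so $R$ is finite over $\cO$.

Let $\rho$ be a point of $R^\chi[1/\ell]$. By Lafforgue \cite[VII.6]{Laf}, $\ad^0\rho$ is pure of weight zero. Its geometric $H^0$ vanishes, and its geometric $H^1$ has weights at least $1$ by Deligne \cite{Del}. Hence the tangent space $H^1(\mathrm{Gal}_{F,S},\ad^0\rho)$ is zero, and $R[1/\ell]$ is \'etale.

Let $R^\square$ be the universal lifting ring of $\rhob$ on $\mathrm{Gal}_{F,S}$, with no condition on the determinant. Write $Z^1,H^i$ for the cocycles and cohomology of $\ad\rhob$ on $\mathrm{Gal}_{F,S}$, and $Z_v^1,H_v^i$ for those at $v$. We use the usual relative presentation (see \cite[\S4.1]{Kisin}; the argument is purely cohomological). It exhibits $R^\square$ as a quotient of $\cR$ by $r$ elements, where
\[
g=\dim\ker(Z^1\to Z_v^1),\qquad r=\dim\coker(Z^1\to Z_v^1)+\dim\ker(H^2\to H_v^2).
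\]
The global and local Euler characteristics vanish, so $\dim Z^1=n^2+\dim H^2$ and $\dim Z_v^1=n^2+\dim H_v^2$. Since $S$ contains a place other than $v$, Poitou--Tate duality shows that $H^2\to H_v^2$ is surjective. Hence $r=g$.

Finally, $R$ is obtained from $R^\square$ by imposing one equation on the determinant and killing $n^2-1$ framing variables. This gives a sequence $\ut$ of $g+n^2=\dim\cR-1$ elements. As $R$ is finite over $\cO$, the sequence $(\varpi,\ut)$ is a system of parameters of the complete intersection $\cR$.
\end{proof}

We enlarge $E$ so that all points of $R[1/\ell]$ are $E$-rational. For such a point $x$, let $\kappa_x$ be the conjugacy class of the image of the generator of tame inertia at $v$.

\subsection{A projective module of cusp forms}

Let $s_\theta$ be the set of Teichm\"uller lifts of $\theta,\theta^p,\dots,\theta^{p^{n-1}}$. The representation $\gamma(s_\theta)$ is cuspidal, and
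\[
|\Gb_n|/\dim\gamma(s_\theta)=p^{n(n-1)/2}(p^n-1)
\]
is prime to $\ell$. So its central idempotent $e_\theta$ lies in $\cO[\Gb_n]$. Put
\[
K=\prod_{u\in S}K_u(1)\prod_{u\notin S}G(\cO_u),\qquad \cX=G(F)\backslash G(\BA_F)/\varpi_v^\BZ K,
\]
where $\varpi_v$ is viewed as a central element. Each place of $S$ gives an action of $\Gb_n$ on $\cX$. Let $\cA$ be the module of functions $\cX\to\cO$ fixed by $e_\theta e_\psi$ at every $w\in T$. We view $\cA$ as a $\Gb_n$-module through the place $v$.

\begin{lem}\label{projective}
The module $\cA$ consists of cusp forms, and is finitely generated and projective over $\cO[\Gb_n]$.
\end{lem}

\begin{proof}
Take the constant term of an element of $\cA$ along a proper parabolic subgroup $\mathbf Q$, and let $w\in T$. Restrict it to a coset $gG(\cO_w)$ with $g_w\in\mathbf Q(F_w)$; such cosets cover $G(\BA_F)$. We get a function on $\Gb_n$ that is left invariant under the unipotent radical of $\mathbf Q(\BF_p)$ and fixed by $e_\theta$. It vanishes because $\gamma(s_\theta)$ is cuspidal.

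By Harder's theorem \cite{Harder}, the elements of $\cA$ are therefore supported on a fixed finite subset $\cX'$ of $\cX$. We may take $\cX'$ stable under all the copies of $\Gb_n$. Then $\cA$ is a direct summand of the permutation module $\cO[\cX']$.

It remains to see that the stabilizers for the action at $v$ are $p$-groups. The determinant of an element of $G(F)$ has degree zero. So the stabilizer of the class of $g$ is a quotient of the finite group $G(F)\cap gG(\cO_v)Kg^{-1}$. For $w\in T$, this group embeds in the pro-$p$ group $g_wK_w(1)g_w^{-1}$.
\end{proof}

Let $P$ be the localization of $\cA$ at the maximal ideal attached to $\rhob$ in the Hecke algebra away from $S$. It is a direct summand of $\cA$, hence projective.

\begin{pro}\label{character}
We have $P\otimes E\cong\bigoplus_x\tau(\kappa_x)$, where $x$ runs over the points of $R[1/\ell]$. The image of the Hecke algebra in $\End(P)$ is $R$. The two actions of $B$ on $e_\psi P$, through $R$ and through Theorem \ref{GG}, agree.
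\end{pro}

\begin{proof}
We use Lafforgue's correspondence and its compatibility with the local correspondence at all places \cite[VI.9, VII.5]{Laf}. It matches the points $x$ bijectively with the cuspidal representations $\pi_x$ that are unramified outside $S$, have central character trivial on $\varpi_v$, and have residual representation $\rhob$. Each $\pi_x$ occurs once in the space of cusp forms.

Let $w\in T$. In any lift of $r_1$, the $p$-th power map permutes the $n$ eigenvalues of the tame generator cyclically. So these eigenvalues are $(p^n-1)$-th roots of unity, and by \eqref{numerical} they form $s_\theta$. By Proposition \ref{types}, $\pi_x$ contributes a line at each $w\in T$, and $\tau(\kappa_x)$ at $v$. This proves the first assertion.

The ring $R$ embeds in $\prod_x\cO$. Since $\rhob$ is absolutely irreducible, $R$ is generated by the characteristic polynomials of Frobenius elements. This gives the second assertion. Finally, both actions of $B$ on the line $e_\psi\tau(\kappa_x)$ are given by the eigenvalues of $\kappa_x$.
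\end{proof}

\subsection{Multiplicity one}

\begin{pro}\label{free}
The $R$-module $e_\psi P$ is free of rank one.
\end{pro}

\begin{proof}
Choose a rational differential with a simple pole of residue $1$ at each place of $S$. It defines a character of $\BA_F/F$, again written $\psi$, whose components at $S$ are as in Lemma \ref{inject}. Write $G_S,\bM_S,\bU_S$ for the groups of points over $\prod_{u\in S}F_u$.

Let $\Pi$ be the space of smooth $\BF$-valued cusp forms on $G(F)\backslash G(\BA_F)$ that are spherical outside $S$, with the Hecke eigenvalues of $\rhob$. It is a smooth $G_S$-module. The Whittaker coefficient $W_\phi$ of $\phi\in\Pi$ is defined, since the integration is over successive quotients that are pro-$p$.

We first embed $\Pi$ in a representation of $\bM_S$. Let $u\notin S$. A spherical Whittaker eigenfunction on $G(F_u)$ is determined by its value at a single diagonal element $d_u$. This element depends only on the conductor of $\psi_u$, and is $1$ for almost all $u$. Indeed, this follows from Shintani's recursion \cite{Shintani}, which involves division only by powers of $p$. Put $d=(d_u)_{u\notin S}$ and consider the $\bM_S$-equivariant map
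\begin{equation}\label{kirillov}
\Pi\longrightarrow\Ind_{\bU_S}^{\bM_S}\psi,\qquad\phi\longmapsto\big(h\mapsto W_\phi(hd)\big),
\end{equation}
where $\Ind$ is smooth induction without a support condition. If $\phi$ is in the kernel, then $W_\phi$ vanishes on $\bM_SG(\BA_F^S)$. The Fourier expansion
\[
\phi(g)=\sum_{\delta\in\bU(F)\backslash\bM(F)}W_\phi(\delta g)
\]
of \cite{PS} holds over $\BF$, as its proof uses only Fourier inversion on finite abelian groups of exponent $p$. So $\phi$ vanishes on $G(\BA_F^S)$. The set $G(F)G(\BA_F^S)$ is dense by weak approximation, hence $\phi=0$. Thus \eqref{kirillov} is injective.

For one place $u$ and any vector space $V$, evaluation at $1$ identifies the $(\bU(F_u),\psi)$-coinvariants of $\Ind_{\bU(F_u)}^{\bM(F_u)}(\psi\otimes V)$ with $V$. This is the relation $\Phi^-\widehat\Phi^+\cong\mathrm{id}$ of Bernstein--Zelevinsky \cite[\S3.2]{BZ}, valid modulo $\ell$ by \cite[III.1]{Vig}. Apply it successively at the places of $S$, using exactness of coinvariants. We get $\dim\Pi_{\bU_S,\psi}\leq1$. By Lemma \ref{inject}, the vectors of $\Pi$ that are $(I_u^+,\psi)$-equivariant for all $u\in S$ form a space of dimension at most one.

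This space contains the socle of the $R$-module $e_\psi P/\varpi e_\psi P$. By Nakayama's lemma, $\Hom_\cO(e_\psi P,\cO)$ is a cyclic $R$-module. It has the same $\cO$-rank as $R$ by Proposition \ref{character}, so it is isomorphic to $R$. Since $R$ is Gorenstein, $e_\psi P\cong\Hom_\cO(R,\cO)\cong R$.
\end{proof}

\subsection{Comparison of multiplicities}

For a coherent sheaf $\cF$ on $Y$, put $\cF_\cR=\cF_z\otimes_{\cO_{Y,z}}\cR$. Let $\overline Y_\mu$ be the reduced closure of $Y_\mu$, and define
\[
e_\mu:=e\big(\ut;(\cO_{\overline Y_\mu})_\cR\big)\in\BZ_{\geq0}.
\]
Near $z$ the special fibre of $Y$ is the union of the $\overline Y_\mu$, because $C_n$ is finite. By additivity, every $\cF$ killed by $\varpi$ satisfies
\begin{equation}\label{assoc}
e(\ut;\cF_\cR)=\sum_\mu e_\mu\len(\cF_{\eta_\mu}).
\end{equation}

\begin{pro}\label{structure}
We have $P\cong\bigoplus_\mu P_\mu^{\oplus e_\mu}$ as $\cO[\Gb_n]$-modules, and $R\cong\bigoplus_\mu(B_\mu^\circ)^{\oplus e_\mu}$ as $B$-modules.
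\end{pro}

\begin{proof}
Fix a class $\kappa$. Let $Y^\kappa\subseteq Y$ be the reduced closure of the locus of the generic fibre where $\sigma\in\kappa$. It is flat over $\cO$. Let $\nu(\kappa)$ be the number of points $x$ with $\kappa_x=\kappa$. We compute $e(\ut;(\cO_{Y^\kappa}/\varpi)_\cR)$ in two ways.

First, it is the alternating sum of the $\cO$-ranks of the Koszul homology groups $H_i(\ut;(\cO_{Y^\kappa})_\cR)$. Let $x$ be a point of $R[1/\ell]$, with image $y\in Y$. The quotient of $\cR_x$ by the regular sequence $\ut$ is the field $E$, so $\cR_x$ is regular. By flatness $\cO_{Y,y}$ is regular. Thus $y$ lies on exactly one component of the generic fibre, and this is the one attached to $\kappa_x$. So the localization of $(\cO_{Y^\kappa})_\cR$ at $x$ is $\cR_x$ if $\kappa=\kappa_x$, and zero otherwise. The alternating sum is therefore $\nu(\kappa)$.

Second, we use \eqref{assoc} and Proposition \ref{model}. For $s\in(\Spec B_\mu^\circ)(E)$, let $\kappa(s)$ be the class of the direct sum of regular matrices with eigenvalues $s_1,\dots,s_r$. This is the class of $\sigma$ on the whole fibre of $Z_\mu$ over $s$. Let $B_\mu^\kappa$ be the image of $B_\mu^\circ$ in $\prod_{\kappa(s)=\kappa}\cO$. Over $\Spec B_\mu^\circ$, the pullbacks of $Y^\kappa$ and of $\Spec B_\mu^\kappa$ to $Z_\mu$ are reduced, are flat over $\cO$, and have the same generic fibre. So they coincide, and
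\[
\len(\cO_{Y^\kappa}/\varpi)_{\eta_\mu}=\len(B_\mu^\kappa/\varpi)=\#\{s:\kappa(s)=\kappa\}.
\]

We conclude that
\[
\nu(\kappa)=\sum_\mu e_\mu\cdot\#\{s\in(\Spec B_\mu^\circ)(E):\kappa(s)=\kappa\}.
\]
Multiply by $\tau(\kappa)$ and sum over $\kappa$. By Proposition \ref{character} and Lemma \ref{Pmu}, the modules $P$ and $\bigoplus P_\mu^{\oplus e_\mu}$ have the same character. They are projective, hence isomorphic. Applying $e_\psi$ and using Proposition \ref{free} gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Put $M=\cR\otimes_BL$. By Proposition \ref{structure}, Proposition \ref{model} and \eqref{assoc},
\[
\len(M/\ut M)=\len(R\otimes_BL)=\sum_\mu e_\mu\len(B_\mu^\circ\otimes_BL)=e(\ut;M).
\]
By \eqref{serre}, $M$ is zero or Cohen--Macaulay of dimension $n^2+g$. Removing the variables $x_i$ and the completion proves the theorem.
\end{proof}

\section{Local applications}

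In Sections \ref{sec:approx} and \ref{sec:red} we take $k=\Fl$, and $q\in\BF_\ell^\times$ of order $m\geq2$.

\subsection{Approximation by tame parameters}\label{sec:approx}

\begin{proof}[Proof of Proposition \ref{key}]
We may enlarge $n$. Indeed, $\cW_{1,q}=\GL_1$. So by Lemma \ref{sum}, $\cW_{n,q}$ at $(\Phi,0)$ is smoothly equivalent to $\cW_{n+1,q}$ at $(\Phi\oplus\alpha,0)$ for a general scalar $\alpha$. This equivalence is compatible with the closed immersion $\fc_n\to\fc_{n+1}$ given by multiplication by $t$. Hence the assertion for $n+1$ implies the one for $n$. Assume from now on that $n$ is prime to $\ell m$.

Suppose $\fb^rL=0$, and choose $\ell^a\geq nr$ with $a\geq1$. Let $\tilde q\in\BZ_\ell^\times$ be the Teichm\"uller lift of $q$. By Dirichlet's theorem there is a prime $p\equiv\tilde q\pmod{\ell^a}$, and it satisfies \eqref{numerical}. In $k[[x]]$ we have $f(x):=(1+x)^p-1\equiv(1+x)^{\tilde q}-1$ modulo $x^{nr}$. The series
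\[
h(x)=\frac1m\sum_{j=0}^{m-1}q^{-j}\big((1+x)^{\tilde q^{\,j}}-1\big)=x+\cdots
\]
is invertible under composition, and $h(f(x))\equiv qh(x)$ modulo $x^{nr}$.

On the subscheme of $\Mat_n$ defined by $\fb^r$, the Cayley--Hamilton theorem gives $X^{nr}=0$. The map $X\mapsto h(X)$ is an automorphism of this subscheme, covering an automorphism of $\Spec B/\fb^r$. Hence $(\Phi,X)\mapsto(\Phi,h(X))$ identifies the subschemes defined by $\fb^r$ in $Y_{n,f}$ and in $\cW_{n,q}$. Both $\Phi$ and $L$ are defined over a finite field. Apply Theorem \ref{tame} to the twist of $L$ by the above automorphism.
\end{proof}

\subsection{Reducedness and the dimension filtration}\label{sec:red}

For $0\leq a\leq n/m$, let $J_a\subseteq B$ be generated by all $c_i$ other than $c_m,c_{2m},\dots,c_{am}$. It defines the space of polynomials $t^{n-am}g(t^m)$ with $g$ monic of degree $a$.

For $f=qx$, the scheme $C_{n,f}$ is given by the equations $(q^i-1)c_i=0$. It is thus the affine space $\Spec B/J_{\lfloor n/m\rfloor}$. Multiplication of monic polynomials is finite flat. So the affine space $C_{\mu,f}$ is finite flat over $\Spec B/J_{a(\mu)}$, where $a(\mu)=\sum\lfloor\mu_i/m\rfloor$. By Proposition \ref{model},
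\begin{equation}\label{generic}
\cO_{\cW_{n,q},\eta_\mu}\text{ is regular, and is a flat }B/J_{a(\mu)}\text{-algebra}.
\end{equation}

Let $A$ be the local ring of $\cW_{n,q}$ at a closed point $(\Phi,0)$. Let $\Sigma$ be the set of minimal primes over $\fb A$; they are among the $\eta_\mu$. Let $\us$ be a sequence in $A$ lifting a system of parameters of $A/\fb A$. It has length $n^2$.

Call an ideal $\fa\subseteq A$ \emph{linear} if it is the set of first coordinates of the solutions in $A$ of a finite homogeneous linear system with coefficients in $B$. Equivalently,
\[
\fa=\{x\in A:x\otimes\lambda=0\text{ in }A\otimes_BL\}
\]
for some finitely generated $B$-module $L$ and some $\lambda\in L$. The zero ideal and the annihilators of ideals of $B$ are linear. Linear ideals are stable under sums and under multiplication by elements of $B$.

\begin{lem}\label{detect}
Let $\fa$ be a linear ideal. Then $A/\fa\to\prod_{\fp\in\Sigma}(A/\fa)_\fp$ is injective, and $H_i(\us;A/\fa)=0$ for $i>0$.
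\end{lem}

\begin{proof}
We first prove both properties for $M=A\otimes_BL$, with $L$ any finitely generated $B$-module. By Proposition \ref{key}, each $M/\fb^rM$ has its associated primes in $\Sigma$ and has no higher Koszul homology. So an element of $M$ that vanishes in all $M_\fp$ lies in $\bigcap_r\fb^rM=0$. By the Artin--Rees lemma, the $\fb$-adic completion of $H_i(\us;M)$ is $\varprojlim_rH_i(\us;M/\fb^rM)$. Hence $H_i(\us;M)=0$ for $i>0$.

Both properties pass to $A/\fa$ through the exact sequence
\[
0\to A/\fa\to A\otimes_BL\to A\otimes_B(L/B\lambda)\to0.\qedhere
\]
\end{proof}

\begin{thm}\label{primefield}
For $q\in\BF_\ell^\times\setminus\{1\}$, the scheme $\cW_{n,q}$ over $\Fl$ is good.
\end{thm}

\begin{proof}
The locus where $\cW_{n,q}$ is not good is closed and stable under scaling of $N$. So it suffices to consider the rings $A$ above. By Lemma \ref{detect} and \eqref{generic}, $A$ embeds in a product of regular rings. Thus $A$ is reduced.

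Put $I_a=\mathrm{Ann}_A(J_a)$ and $I_{-1}=0$. These are linear ideals, increasing with $a$, and $I_{\lfloor n/m\rfloor}=A$. We show that $I_a/I_{a-1}$ is zero or Cohen--Macaulay of dimension $n^2+a$. This identifies $I_a$ with the stalk of $\cI_{n^2+a}$, and finishes the proof.

Fix $a$. For $0\leq j\leq a$, consider the linear ideal
\[
\fa_j=I_{a-1}+(c_m,c_{2m},\dots,c_{jm})I_a.
\]
Let $\fp\in\Sigma$ correspond to $\eta_\mu$. By \eqref{generic}, $(I_a)_\fp$ is zero if $a<a(\mu)$, and is $A_\fp$ otherwise. So $(I_a/\fa_j)_\fp$ is zero unless $a=a(\mu)$, in which case it is $A_\fp/(c_m,\dots,c_{jm})$. For $j<a$, the element $c_{(j+1)m}$ acts injectively on this module, by flatness. By Lemma \ref{detect} it acts injectively on $I_a/\fa_j\subseteq A/\fa_j$.

Hence, if $I_a/I_{a-1}\neq0$, then $c_m,\dots,c_{am}$ is a regular sequence on it. The quotient $I_a/\fa_a$ is killed by $\fb$, and it is the kernel of the surjection $A/\fa_a\to A/I_a$. By Lemma \ref{detect} it has no higher Koszul homology for $\us$. It is therefore Cohen--Macaulay of dimension $n^2$, as required.
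\end{proof}

\subsection{Change of $q$ and of the characteristic}\label{sec:change}

For $m\geq2$ and a dimension vector $\mathbf d=(d_i)_{i\in\BZ/m}$, define over $\BZ$
\[
\cE_m(\mathbf d)=\{(u_i,N_i)_{i\in\BZ/m}:\ u_i\in\Mat_{d_i},\ N_i\in\Mat_{d_{i+1}\times d_i},\ u_{i+1}N_i=N_iu_i\}.
\]
This is the scheme of Theorem \ref{apps}(1).

\begin{lem}\label{quiver}
Let $k$ be algebraically closed, and let $q\in k^\times$ have order $m\geq2$. Then $\cW_{n,q}$ is good for all $n$ if and only if $\cE_m(\mathbf d)_k$ is good for all $\mathbf d$.
\end{lem}

\begin{proof}
Suppose that the eigenvalues of $\Phi$ are the $q^i$, with multiplicities $d_i$. As in Lemma \ref{sum}, a lift of $(\Phi,0)$ to an Artin local ring has a canonical decomposition $\bigoplus V_i$ according to these eigenvalues. The equation forces $NV_i\subseteq V_{i+1}$. Writing $\Phi|_{V_i}=q^i(1+u_i)$ turns it into $u_{i+1}N_i=N_iu_i$. So $\cW_{n,q}$ at $(\Phi,0)$ is smoothly equivalent to $\cE_m(\mathbf d)$ at a point $(u,0)$. For semisimple $\Phi$ this point is the origin.

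Since $\cE_m(\mathbf d)$ is a cone, it is good as soon as it is good at the origin. This proves one implication. Conversely, let $\Phi$ be arbitrary, and split it according to the classes of its eigenvalues modulo $q^\BZ$. By Lemma \ref{sum} and rescaling of the blocks, $\cW_{n,q}$ at $(\Phi,0)$ is smoothly equivalent to a product of schemes $\cE_m(\mathbf d)$. Lemma \ref{permanence} and scaling of $N$ give the other implication.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of Theorem \ref{apps}(1)]
Let $\ell>m$ be a prime. Apply Theorem \ref{primefield} and Lemma \ref{quiver} to a generator of $\BF_\ell^\times$. This shows that all schemes $\cE_{\ell-1}(\mathbf d')$ are good in characteristic $\ell$.

Given $\mathbf d$ of length $m$, form $\mathbf d'$ by repeating its last entry $d$ another $\ell-1-m$ times. Consider the open subscheme of $\cE_{\ell-1}(\mathbf d')$ where the arrows between the repeated vertices are invertible. It is isomorphic to $\cE_m(\mathbf d)\times\GL_d^{\ell-1-m}$. So $\cE_m(\mathbf d)$ is good in every characteristic $\ell>m$, and also in characteristic zero by Lemma \ref{permanence}. Theorem \ref{main} now follows from Lemma \ref{quiver}.
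\end{proof}

\begin{proof}[Proof of Corollary \ref{allq}]
For $q=1$, use the theorem of Sempliner--Yang \cite[Theorem 1.2]{SY}: the commuting scheme of $\mathfrak{gl}_n$ is normal and Cohen--Macaulay in characteristic zero or larger than $n$. If the order of $q$ lies between $2$ and $n$, use Theorem \ref{main}.

In the remaining case, each $C_{r,qx}$ with $r\leq n$ is a reduced point. Then $\cW_{n,q}$ is the union of the $Y_\mu$, so it is a complete intersection of dimension $n^2$. It is generically smooth by Proposition \ref{model}, hence reduced.
\end{proof}

\subsection{The Klein bottle and $q$-commuting matrices}\label{sec:klein}

\begin{proof}[Proof of Theorem \ref{apps}(2) and (3)]
We work over an algebraically closed field. Split a module over a finitely generated algebra according to disjoint sets of eigenvalues of a central element. The splitting lifts canonically to every deformation. So, as in Lemma \ref{sum}, the representation scheme at that module is smoothly equivalent to the product of the representation schemes at the summands.

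In the group algebra of the Klein bottle group, $b+b^{-1}$ is central. We may therefore assume that $b+1$ or $b-1$ is invertible. The symmetry $b\mapsto-b$ reduces us to the first case. On this open subscheme, the Cayley transform
\[
(a,b)\longmapsto(\Phi,N)=\big(a,(b-1)(b+1)^{-1}\big)
\]
is an isomorphism onto the open subscheme of $\cW_{n,-1}$ where $1-N^2$ is invertible. Theorem \ref{main} with $m=2$ proves (2).

For (3), the elements $X^m$ and $Y^m$ are central. We may therefore assume that each of $X$ and $Y$ is invertible or nilpotent. They are not both nilpotent on a nonzero summand, since $Y$ preserves $\ker X$ and would have a kernel there. The open subscheme where $X$ is invertible is $\cW_{n,q}$, and the one where $Y$ is invertible is $\cW_{n,q^{-1}}$. Both are good by Theorem \ref{main}.
\end{proof}

\end{document}
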